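\documentclass{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short computation of the cusp cobordism group]{A short computation of the cusp cobordism group of Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Morse functions on compact $n$-manifolds with boundary form a group under cusp cobordism.
Wrazidlo proved that for $n \geq 2$ this group is $\Z/2$ if $n$ is even and $\Z$ if $n$ is odd, by eliminating and creating cusps along the boundary of a cobordism.
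We give a short proof that needs no control over these cusps.
By cutting a cobordism out of a cylinder, we show that every Morse function is cobordant to its restriction to small discs around its interior critical points.
Two explicit relations between such discs then determine the group.
The argument applies to oriented and unoriented manifolds, and surfaces need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

The cobordism theory of maps with restricted singularities grew out of the work of Thom \cite{thom}, whose homotopy theoretic method was carried over to singular maps of positive codimension by Rim\'{a}nyi and Sz\H{u}cs \cite{rs}.
For Morse functions, a cobordism is a map into the plane, and direct geometric arguments are available.
Such arguments gave the fold cobordism groups of Morse functions on closed surfaces (Ikegami and Saeki \cite{is}, Kalm\'{a}r \cite{kal}) and on closed manifolds of all dimensions (Ikegami \cite{ike}).

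Saeki and Yamamoto \cite{sy1, sy2} turned to manifolds with boundary.
Their cobordisms may have cusps but must be submersions along the boundary, and for unoriented surfaces they obtained a group of order two.
Wrazidlo \cite{wra} computed the corresponding \emph{cusp cobordism group} $\mathcal{C}_{n}$ for every $n \geq 2$.
His proof first builds a map on the boundary of the desired cobordism and then extends it inwards.
An extension as a submersion exists only if every component of the singular set of the boundary map carries the right number of cusps modulo two.
To arrange this, he uses Levine's elimination of cusps \cite{lev}, the creation of cusps by swallowtail moves, separate constructions for even and odd $n$, and a realization theorem for singular patterns when $n = 2$.
A connection with cutting and pasting of manifolds is sketched in \cite{wra2}.
We know of no other complete proof of the theorem.
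\par\medskip

In this paper, we prove Wrazidlo's theorem by choosing the map first and the boundary afterwards.
A homotopy of functions $h_{t}$ on a manifold $X$ defines a map $(t, x) \mapsto (t, h_{t}(x))$.
We take as our cobordism a compact region of $[0, 1] \times X$ that encloses the singular set of this map.
The map is then automatically a submersion along the new boundary, and remains one when it is perturbed into general position (Proposition \ref{cut}).
It follows that the class of a Morse function $f$ is a sum of classes $e_{i}$, one for each interior critical point, where $i$ is the index of that point.
The birth of two critical points gives $e_{i} + e_{i+1} = 0$, and a bent cylinder gives $e_{0} + e_{n} = 0$.
The signed number of interior critical points shows that there are no further relations.

Besides the Morse lemma, Sard's theorem and the Poincar\'{e}--Hopf theorem, we use only the classical fact that a map into the plane in general position has no singularities other than folds and cusps.
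No result of \cite{wra} is used.

Several of the ideas have earlier sources.
The closest is \cite[Remark 2.7]{wra}, where a nullcobordism of a function \emph{without} critical points is cut out of a cylinder.
Our contribution is to extend this observation to homotopies with critical points, and to show that it then replaces all manipulation of cusps.
The bent cylinder is the usual way of producing inverses in cobordism groups of Morse functions (compare \cite{is, ike}).
Invariants obtained by following the singular curves of a cobordism appear in \cite[Lemma 4.1]{ike}, and the idea of orienting these curves by the parity of the fold index goes back to Levine \cite{lev2}.
The formula that identifies our invariant with Wrazidlo's is due to Morse \cite{mor} (see also \cite{ms}).
We prove each of these facts in the form needed.

Section \ref{statement} contains the definitions and the theorem, and Section \ref{preliminaries} the facts about generic maps.
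All cobordisms are constructed in Section \ref{constructions}.
Section \ref{euler} recalls Morse's formula, and Section \ref{proof} completes the proof.

Manifolds and maps are of class $C^{\infty}$, and a compact manifold may have boundary or be empty.
We write $S(f)$ for the singular set of a map $f$, and $\ind_{p} f$ for the index of a non-degenerate critical point $p$ of a function $f$.
Spaces of maps carry the topology of uniform convergence of all derivatives on compact sets.

\section{Statement of main result}\label{statement}

Fix $n \geq 2$.
We use the definitions of \cite[Section 2]{wra}.
A function $f \colon M \to \R$ on a compact $n$-manifold is a \emph{Morse function} if $S(f) \cap \partial M = \emptyset$ and neither $f$ nor $f|_{\partial M}$ has a degenerate critical point.
At a critical point of $f|_{\partial M}$, the derivative of $f$ in an inward direction is non-zero.
Let $S_{+}[f] \subset S(f|_{\partial M})$ consist of the points where it is positive, and put
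\[
\chi_{+}[f] = \sum_{x \in S_{+}[f]} (-1)^{\ind_{x}(f|_{\partial M})}.
\]

A \emph{cobordism} $(W, V)$ between compact oriented $n$-manifolds $M_{0}$ and $M_{1}$ is a compact oriented $(n+1)$-manifold $W$ with boundary $M_{0} \cup V \cup (-M_{1})$ and with corners along $\partial V$.
Here $M_{0}$ and $M_{1}$ are disjoint, $V$ is an oriented cobordism from $\partial M_{0}$ to $\partial M_{1}$, and $V \cap M_{j} = \partial M_{j}$.

\begin{definition}[cusp cobordism]\label{cobordism}
Let $f_{j} \colon M_{j} \to \R$, $j = 0, 1$, be Morse functions on compact oriented $n$-manifolds.
A \emph{cusp cobordism} from $f_{0}$ to $f_{1}$ consists of a cobordism $(W, V)$ between $M_{0}$ and $M_{1}$ and a map $F \colon W \to [0, 1] \times \R$ with $F^{-1}(\{j\} \times \R) = M_{j}$, subject to three conditions:
\begin{enumerate}[(i)]
\item $F = \id \times f_{0}$ on a collar $[0, \varepsilon) \times M_{0}$, and $F = \id \times f_{1}$ on a collar $(1 - \varepsilon, 1] \times M_{1}$.
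\item $F$ is a submersion at all points of $V \setminus \partial V$.
\item $F|_{W \setminus \partial W}$ and $F|_{V \setminus \partial V}$ are generic (see Definition \ref{generic}).
\end{enumerate}
\end{definition}

Cusp cobordism is an equivalence relation, and $\mathcal{C}_{n}$ denotes the set of classes $[f]$.
Disjoint union defines a commutative and associative addition on $\mathcal{C}_{n}$, whose zero is the class of the empty function.
The existence of inverses will also come out of our proof.

\begin{theorem}[{Wrazidlo \cite[Theorem 2.3]{wra}}]\label{main}
For every $n \geq 2$, the rule $[f \colon M \to \R] \mapsto \chi(M) - \chi_{+}[f]$ defines an isomorphism of groups
\[
\mathcal{C}_{n} \stackrel{\cong}{\longrightarrow}
\begin{cases}
\Z/2, \qquad & n \text{ even}, \\
\Z, & n \text{ odd}.
\end{cases}
\]
\end{theorem}

\begin{remark}[orientations]
Our proof that the invariant is well defined uses no orientation of $M$ or $W$, and our constructions merely carry orientations along.
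Omitting them proves the same theorem for the unoriented group.
\end{remark}

\section{Preliminaries on generic maps into the plane}\label{preliminaries}

In this section, $Y$ is a manifold without boundary of dimension at least two.

\begin{definition}[generic maps]\label{generic}
A map $G \colon Y \to \R^{2}$ is \emph{generic at} $p$ if it is a submersion at $p$, or if in suitable charts centered at $p$ and $G(p)$ it is given by one of
\begin{align*}
(u, z) &\mapsto (u, Q(z)) && \text{(\emph{fold point})}, \\
(u, x, y) &\mapsto (u, ux + x^{3} + Q(y)) && \text{(\emph{cusp})}.
\end{align*}
Here $u, x \in \R$, and $Q$ is a non-degenerate quadratic form in the remaining variables.
The map is \emph{generic on} a subset if it is generic at each point of that subset, and \emph{generic} if it is generic on $Y$.
\end{definition}

The normal forms show that the singular set of a generic map is a $1$-dimensional submanifold in which the cusps are isolated.
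If all critical points of a function $g$ are non-degenerate, then $\id_{\R} \times g$ is generic by the Morse lemma.

\subsection{Generic approximations}
We quote the following classical consequence of the jet transversality theorem and the normal forms for folds and cusps.
See \cite{whi, thom2, morin}, the introduction of \cite{lev}, and \cite[Chapter II, \S 4]{gg} for transversality.

\begin{theorem}[Whitney, Thom]\label{density}
For compact $K \subset Y$, the maps that are generic on $K$ form an open and dense subset of $C^{\infty}(Y, \R^{2})$.
\end{theorem}

\begin{corollary}\label{pair}
Let $K \subset Y$ be compact, and let $Z \subset Y$ be a properly embedded submanifold without boundary of dimension at least two.
The maps $G$ such that $G$ is generic on $K$ and $G|_{Z}$ is generic on $K \cap Z$ form an open and dense subset of $C^{\infty}(Y, \R^{2})$.
\end{corollary}

\begin{proof}
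By Theorem \ref{density}, both conditions are open and the first is dense.
The second is dense as well, because a fixed tubular neighborhood and cutoff function extend small perturbations of $G|_{Z}$ to small perturbations of $G$.
The intersection of two open dense sets is open and dense.
\end{proof}

\subsection{Orientation of the singular set}
The next lemma is the source of the integer invariant in odd dimensions.

\begin{lemma}\label{orientation}
Let $G \colon Y \to \R^{2}$ be generic, where $\dim Y = n+1$ and $n$ is odd.
Then $S(G)$ has an orientation with the following property.
If $G(t, z) = (t, g(z))$ on an open subset $I \times U \subset Y$, where $I$ is an interval, and if $p$ is a non-degenerate critical point of $g$, then $I \times \{p\}$ is oriented by $(-1)^{\ind_{p} g} \, \partial_{t}$.
\end{lemma}

\begin{proof}
Let $\tau \neq 0$ be tangent to $S(G)$ at a fold point $a$, so that $dG_{a}(\tau)$ spans the image of $dG_{a}$.
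For $v$ in the $n$-dimensional space $\ker dG_{a}$, choose a curve $\gamma$ with $\gamma(0) = a$ and $\gamma'(0) = v$, and put
\[
B_{\tau}(v) = \det \bigl( dG_{a}(\tau), \, (G \circ \gamma)''(0) \bigr).
\]
Another choice of $\gamma$ changes the second column by a multiple of the first, so $B_{\tau}$ is well defined.
Suppose that $G(u, z) = \psi(u, h(u, z))$ in local coordinates $(u, z) \in \R \times \R^{n}$, where $\psi$ is a local diffeomorphism of the plane with Jacobian determinant $J$.
Since $\partial_{z} h = 0$ at $a$, the chain rule gives
\begin{equation}\label{hessian}
B_{\tau} = J \cdot du(\tau) \cdot \partial_{z}^{2} h.
\end{equation}
Applied to the normal form of a fold, this shows that $B_{\tau}$ is a non-degenerate quadratic form depending continuously on $\tau$.
As $B_{-\tau} = -B_{\tau}$ and $n$ is odd, exactly one of these two forms has positive determinant.
We orient the set of fold points by calling $\tau$ positive if $\det B_{\tau} > 0$.
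On $I \times \{p\}$, the form $B_{\partial_{t}}$ is the Hessian of $g$ at $p$, which gives the stated property.

In the normal form of a cusp, $S(G)$ is the curve $x \mapsto (-3x^{2}, x, 0)$.
Let $\tau$ be its velocity at $x \neq 0$.
Then \eqref{hessian}, with $z = (x, y)$, yields
\[
\det B_{\tau} = J^{n} \cdot (-6x)^{n} \cdot 6x \cdot \det(\partial_{y}^{2} Q).
\]
Since $n+1$ is even, this has the same sign on both sides of $x = 0$.
Hence the orientation extends across the cusp.
\end{proof}

\section{Cobordisms from homotopies}\label{constructions}

The following proposition allows us to deform a function and to change its domain at the same time.

\begin{proposition}\label{cut}
Let $X$ be an oriented $n$-manifold without boundary.
Let $h_{t} \colon X \to \R$, $t \in [0, 1]$, be a smooth homotopy such that all the sets $S(h_{t})$ lie in one compact set $C$.
For $j = 0, 1$, let $M_{j} \subset X$ be a compact $n$-dimensional submanifold such that $S(h_{j}) \subset M_{j}$ and $h_{j}|_{M_{j}}$ is a Morse function.
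Then $[h_{0}|_{M_{0}}] = [h_{1}|_{M_{1}}]$ in $\mathcal{C}_{n}$.
\end{proposition}

\begin{proof}
Reparametrize and extend the homotopy so that $h_{t} = h_{0}$ for all $t \leq 1/3$ and $h_{t} = h_{1}$ for all $t \geq 2/3$.
The map
\[
H \colon \R \times X \to \R^{2}, \qquad H(t, x) = (t, h_{t}(x)),
\]
is singular at $(t, x)$ exactly when $x \in S(h_{t})$.

\textit{Step 1. We cut out a cobordism $(W, V)$ with $V \cap S(H) = \emptyset$.}
Choose $\rho_{j} \colon X \to \R$ positive on the interior of $M_{j}$, negative outside $M_{j}$, and with $0$ as a regular value.
Choose $\varphi \colon X \to [0, 1]$ with compact support and equal to $1$ on $C$.
Choose $\beta \colon \R \to [0, 1]$ with support in $(0, 1)$ and equal to $1$ on $[1/3, 2/3]$.
For a constant $c \in (0, 1)$, define a smooth function on $\R \times X$ by
\[
\rho(t, x) = (1 - \beta(t)) \, \rho_{j}(x) + \beta(t) \, (\varphi(x) - c),
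\]
where $j = 0$ for $t \leq 1/2$ and $j = 1$ for $t \geq 1/2$.
Where $\beta(t) = 0$, we have $\rho(t, \cdot) = \rho_{j}$.
On the open set where $\beta(t) > 0$, we have $\rho = \beta \cdot (\eta - c)$ for a function $\eta$ that does not depend on $c$.
By Sard's theorem we can take $c$ to be a regular value of $\eta$, and then $0$ is a regular value of $\rho$.
Put
\[
Z = \rho^{-1}(0), \qquad W = \{(t, x) \in [0, 1] \times X : \rho(t, x) \geq 0\}, \qquad V = W \cap Z.
\]
The set $W$ is compact, being closed in $[0, 1] \times (M_{0} \cup M_{1} \cup \supp \varphi)$.
Near $t = j$ it is the product of an interval and $M_{j}$.
Thus $(W, V)$ is a cobordism between $M_{0}$ and $M_{1}$, oriented as a part of the cylinder $[0, 1] \times X$.

Let $(t, x) \in S(H)$.
Then $x \in C$, so $\varphi(x) - c > 0$.
If $\beta(t) < 1$, then moreover $h_{t} = h_{j}$, so $x$ is an interior point of $M_{j}$ and $\rho_{j}(x) > 0$.
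In all cases $\rho(t, x) > 0$.
Hence $H$ is a submersion at every point of $V$.

\textit{Step 2. We make the map generic.}
Choose $\varepsilon > 0$ with $\supp \beta \subset (\varepsilon, 1 - \varepsilon)$, and let $E$ be the compact part of $W$ where $t \notin (\varepsilon, 1 - \varepsilon)$.
Choose $\alpha \colon \R \to [0, 1]$ with support in $(0, 1)$ and equal to $1$ on $[\varepsilon, 1 - \varepsilon]$.
Consider the following conditions on a map $F \colon \R \times X \to \R^{2}$:
\begin{itemize}
\item $F$ is a submersion at every point of $V$;
\item $F$ maps $W \cap (\supp \alpha \times X)$ into $(0, 1) \times \R$;
\item $F$ is generic on $E$, and $F|_{Z}$ is generic on $E \cap Z$.
\end{itemize}
They are open, by compactness and Corollary \ref{pair}.
They hold for $F = H$; for the last one, note that near $E$ the maps $H$ and $H|_{Z}$ are $\id \times h_{j}$ and $\id \times h_{j}|_{\partial M_{j}}$.

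By Corollary \ref{pair}, there are maps $G$ arbitrarily close to $H$ such that $G$ is generic on $W$ and $G|_{Z}$ is generic on $V$.
Take $G$ so close to $H$ that
\[
F = H + \alpha(t) \, (G - H)
\]
satisfies the three conditions.
Near every point of $W \setminus E$ we have $F = G$.
Therefore $F$ is generic on all of $W$, and $F|_{Z}$ on all of $V$.
For $t \notin \supp \alpha$, and in particular near $t = 0$ and $t = 1$, we have $F = H$.
So $F|_{W}$ is a cusp cobordism from $h_{0}|_{M_{0}}$ to $h_{1}|_{M_{1}}$.
\end{proof}

For each $i = 0, \dots, n$, fix a quadratic form $q_{i} = a_{1} x_{1}^{2} + \dots + a_{n} x_{n}^{2}$ of index $i$ whose coefficients are non-zero and pairwise distinct.
It is a Morse function on every disc $D_{r} = \{|x| \leq r\} \subset \R^{n}$.
Indeed, the critical points of $q_{i}|_{\partial D_{r}}$ lie on the coordinate axes, and near those on the $k$-th axis this restriction reads $a_{k} r^{2} + \sum_{l \neq k} (a_{l} - a_{k}) x_{l}^{2}$.
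Put
\[
e_{i} = [q_{i}|_{D_{1}}] \in \mathcal{C}_{n}.
\]
Proposition \ref{cut}, applied to $h_{t} = q_{i} + tb$ on $\R^{n}$, shows that $(q_{i} + b)|_{D_{r}}$ represents $e_{i}$ for all $b \in \R$ and $r > 0$.
This holds for both orientations of $D_{r}$, since $q_{i}$ is invariant under $x_{1} \mapsto -x_{1}$.
By the Morse lemma, a non-degenerate critical point of index $i$ of any function on an oriented $n$-manifold therefore has arbitrarily small disc neighborhoods on which the function represents $e_{i}$.
We call them \emph{Morse discs}.

\begin{proposition}\label{relations}
The following identities hold in $\mathcal{C}_{n}$:
\begin{enumerate}[(a)]
\item $[f] = \sum_{p \in S(f)} e_{\ind_{p} f}$ for every Morse function $f \colon M \to \R$;
\item $e_{i} + e_{i+1} = 0$ for $0 \leq i < n$;
\item $e_{0} + e_{n} = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a).
Form $X$ by attaching an open collar to $M$, so short that $f$ extends over it without new critical points.
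Apply Proposition \ref{cut} to the constant homotopy, with $M_{0} = M$ and with $M_{1}$ a union of disjoint Morse discs around the points of $S(f)$.

(b).
Let $Q$ be a non-degenerate quadratic form of index $i$ on $\R^{n-1}$, and put
\[
h_{t}(x, y) = x^{3} + (1 - 2t) x + Q(y), \qquad (x, y) \in X = \R \times \R^{n-1}.
\]
For $t \in [0, 1]$, all critical points lie in $[-1, 1] \times \{0\}$.
The function $h_{0}$ has none, while $h_{1}$ has two, which are non-degenerate of indices $i$ and $i+1$.
Apply Proposition \ref{cut} with $M_{0} = \emptyset$ and with $M_{1}$ a union of disjoint Morse discs around these two points.

(c).
Let $g = (q_{0} + \frac{1}{2})|_{D_{r}}$, with $r$ so small that $0 < g < 1$.
Take the polygonal path through $(0, 1)$, $(1, 1)$, $(1, -1)$, $(0, -1)$, and round its two corners to obtain a smooth arc $\Gamma \subset [0, 1] \times [-1, 1]$ transverse to the rays from the origin.
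Define
\[
F \colon \Gamma \times D_{r} \to \R^{2}, \qquad F(w, x) = g(x) \cdot w.
\]
This is $\id_{\Gamma} \times g$ followed by the map $\Gamma \times (0, \infty) \to \R^{2}$, $(w, \lambda) \mapsto \lambda w$, which has rank two everywhere.
Hence conditions (ii) and (iii) of Definition \ref{cobordism} hold with $V = \Gamma \times \partial D_{r}$.
The first component of $F$ takes values in $[0, 1)$ and vanishes exactly on $\partial \Gamma \times D_{r}$.
Near the ends of $\Gamma$ we have $w = (s, \pm 1)$, so in the collar coordinates $(t, x) = (s g(x), x)$ the map is $F(t, x) = (t, \pm g(x))$.
Thus $F$ is a cusp cobordism from $g \sqcup (-g)$ to the empty function.
By (a), $[g] = e_{0}$ and $[-g] = e_{n}$, whatever the orientations of the two discs.
\end{proof}

\section{Critical points and Euler characteristic}\label{euler}

For a Morse function $f \colon M \to \R$, we count the interior critical points with signs:
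\[
\nu(f) = \sum_{p \in S(f)} (-1)^{\ind_{p} f}.
\]
This is the integer in Theorem \ref{main}, by the following formula.
We include the standard derivation from the Poincar\'{e}--Hopf theorem \cite[\S 6]{mil}, which says that if a vector field on $M$ has isolated zeros and points outwards along $\partial M$, then its indices add up to $\chi(M)$.

\begin{lemma}[Morse \cite{mor}]\label{morse}
We have $\nu(f) = \chi(M) - \chi_{+}[f]$.
\end{lemma}

\begin{proof}
Choose a metric that is a product near $\partial M$, with normal coordinate $s$ increasing outwards.
The indices of the zeros of $\nabla f$ add up to $\nu(f)$.
Along $\partial M$ we have $\nabla f = w + a \, \partial_{s} \neq 0$, where $w = \nabla (f|_{\partial M})$ and $a \colon \partial M \to \R$.
A zero $x$ of $w$ belongs to $S_{+}[f]$ if and only if $a(x) < 0$.

By a small change near $\partial M$, which creates no zeros, make the vector field equal to $w + a \, \partial_{s}$ on a thin collar $\partial M \times [-\delta, 0]$.
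Then replace it on this collar by
\[
w + \bigl( (1 - \kappa(s)) \, a + \kappa(s) \bigr) \, \partial_{s},
\]
where $\kappa \colon [-\delta, 0] \to [0, 1]$ vanishes near $-\delta$, has $\kappa(0) = 1$, and has $\kappa' > 0$ wherever $\kappa > 0$.
The new field points outwards along $\partial M$.
In the collar it has exactly one zero $(x, s)$ for each $x \in S_{+}[f]$, and no others.
Its linearization there is block triangular, and the diagonal blocks are the linearization of $w$ at $x$ and the number $\kappa'(s)(1 - a(x)) > 0$.
So the indices of the new zeros add up to $\chi_{+}[f]$, and the Poincar\'{e}--Hopf theorem gives $\nu(f) + \chi_{+}[f] = \chi(M)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $A = \Z/2$ for even $n$, and $A = \Z$ for odd $n$.
By Lemma \ref{morse}, we have to show that $\nu$ induces an isomorphism $\mathcal{C}_{n} \to A$.

Let $F \colon W \to [0, 1] \times \R$ be a cusp cobordism from $f_{0}$ to $f_{1}$.
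By Definition \ref{cobordism}, the set $S(F)$ avoids $V$ and is a compact $1$-manifold with boundary $S(f_{0}) \sqcup S(f_{1})$.
It has an even number of boundary points, so $\nu(f_{0}) \equiv \nu(f_{1}) \pmod{2}$.
If $n$ is odd, orient $S(F)$ by applying Lemma \ref{orientation} to $F|_{W \setminus \partial W}$.
Then a boundary point $p \in S(f_{1})$ has sign $(-1)^{\ind_{p} f_{1}}$, and a boundary point $p \in S(f_{0})$ has sign $-(-1)^{\ind_{p} f_{0}}$.
These signs add up to zero, so $\nu(f_{0}) = \nu(f_{1})$.
In both cases, $\nu$ induces a map $\mathcal{C}_{n} \to A$.
It is additive and sends $e_{0}$ to $1$.

By Proposition \ref{relations}(b), every $e_{i}$ is invertible and $e_{i} = (-1)^{i} e_{0}$.
Part (a) now becomes
\[
[f] = \nu(f) \, e_{0},
\]
so $\mathcal{C}_{n}$ is a cyclic group generated by $e_{0}$.
If $n$ is even, then $e_{n} = e_{0}$, and part (c) gives $2 e_{0} = 0$.
Hence, for either parity, $k \mapsto k e_{0}$ is a well-defined homomorphism $A \to \mathcal{C}_{n}$, and it is inverse to $\nu$.
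\qed

\end{document}
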